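\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\LieH}{\mathrm{Lie}_{\mathrm{Hod}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cly}[thm]{Corollary}

\title[CM elliptic curves and Bianchi complexes]{Depth-graded fundamental groups of\\ CM elliptic curves and Bianchi complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

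\begin{document}

\begin{abstract}
N.~Malkin mapped the chain complex of a Bianchi threefold, with coefficients in a local system, onto the depth-2 cochain complex attached to the Gaussian or Eisenstein elliptic curve with its $\pp$-torsion removed. We give a short algebraic proof of this theorem.

Modulo higher depth, an element of the Galois Lie algebra acts on $H_1(E)$ by the commutator with a unique element. The coefficients of this element have the symmetries of an ideal triangle, and their coproduct is the boundary of the triangle. We obtain a surjection onto the depth-2 complex of the whole Galois Lie algebra. Malkin's map is a quotient of it.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of N.~Malkin's paper \cite{M}, which links the mixed Hodge structure on the fundamental group of a punctured CM elliptic curve to a tessellation of hyperbolic space. The case of weight 4 goes back to A.~Goncharov \cite{G2}.

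\subsubsection*{Motivation}
Let $\OO$ be $\ZZ[i]$ or $\ZZ[\frac{1+\sqrt{-3}}2]$, let $E=\CC/\OO$, and let $\pp\subset\OO$ be a nonzero prime ideal. The Galois Lie algebra of mixed Hodge structures acts on the weight-graded fundamental Lie algebra of $E-E[\pp]$. Call its image $\g$. The lower central series of the kernel of $\pi_1(E-E[\pp])\to\pi_1(E)$ gives $\g$ a \emph{depth} filtration. Let $\LL_d$ be the graded dual of its $d$-th graded piece. The Lie bracket is first seen in the depth-2 part of the standard cochain complex, which lies in degrees 1 and 2:
\[
\CE^\bullet=\bigl(\LL_2\xrightarrow{\ \delta\ }\Lambda^2\LL_1\bigr).
\]

\subsubsection*{Bianchi tessellation}
The group $\GL_2(\OO)$ preserves a tessellation of $\HH^3$ by ideal octahedra or tetrahedra. Its chain complex $B^\bullet$ has the 3-cells, triangles and geodesics in degrees 0, 1 and 2. The module $T=\Sym(H_1(E)\oplus H_1(E))$ defines a local system on $\Gamma_1(\pp)\backslash\HH^3$.

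\subsubsection*{The main construction}
In Theorem~\ref{thm:main} we construct, in degrees 1 and 2, a surjective morphism of complexes
\[
\theta:T\otimes_{\Gamma_1(\pp)}B^\bullet\longrightarrow\CE^\bullet .
\]
The target used in \cite{M} consists of symmetric Hodge correlators, averaged over the base point and taken modulo correlators with fewer points. We show that it is a quotient of $\CE^\bullet$ and that $\theta$ induces Malkin's map (Corollary~\ref{cly:malkin}). The argument in \cite{M} deals with triangles and geodesics only. For real Hodge structures, the setting of that argument, we also prove that $\theta$ extends by zero to the 3-cells (Theorem~\ref{thm:cells}).

The difficulty is that the symmetries of a triangle move the base point. In \cite{M}, the only earlier proof we know of, this is handled in three steps. A change of base point formula is proved for integrals of Green's functions over trees. It is lifted to Hodge structures by induction on the coproduct. Correction terms are then built from lattice paths.

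We replace these steps by a division of polynomials. In the depth-graded algebra, the commutators with the two generators of $H_1(E)$ are the multiplications by two coprime linear forms. This forces each of our derivations to agree on $H_1(E)$ with a unique inner derivation. Subtracting the inner derivation removes the base point (Lemma~\ref{lma:symbol}). Theorem~\ref{thm:main} and Corollary~\ref{cly:malkin} use no integrals, periods or variations of Hodge structure.

The proof draws on the following earlier work.
\begin{enumerate}
\item \emph{Roots of unity.} We transfer to $E$ the method of Goncharov \cite{G1} for $\mathbb G_m-\mu_N$, where dihedral and distribution relations are read off from depth-graded special derivations. The assignment of torsion points to cells comes from \cite{G2} and \cite{M}.
\item \emph{One puncture.} In depth 1, describing the action by a single power series is classical; see Nakamura \cite{N}, who follows Bloch. For the elliptic depth filtration and brackets in low depth, see Hain and Matsumoto \cite{HM} and Brown \cite{Br}, who build on work of Pollack.
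\end{enumerate}

\subsubsection*{Structure}
In \S\ref{sec:setup} we describe the depth-graded algebra. In \S\ref{sec:der} we define generating series and find their relations and coproduct. The main theorem is proved in \S\ref{sec:bianchi}. The comparison with correlators and the 3-cells are treated in \S\ref{sec:app}.

\section{The fundamental Lie algebra}\label{sec:setup}

In this section and the next, $E$ is any complex elliptic curve and $S\subset E$ is a finite subgroup. The coefficient field $k$ is $\QQ$ or $\RR$. Put $H=H_1(E;k)$. Endomorphisms of $E$ act on $H^\vee$ by transposition.

\subsection{Hodge-theoretic setup}
A nonzero invariant vector field on $E$ gives a tangential base point at each $s\in S$. For all of these base points, the weight-graded completed group algebra of $\pi_1(E-S)$ is
\[
A=k\langle x,y,X_a\ (a\in S)\rangle\Big/\Bigl([x,y]+\sum_{a\in S}X_a\Bigr).
\]
Here $x,y$ is a suitably ordered symplectic basis of $H$, in weight $-1$, and $X_a$ is the loop around $a$, in weight $-2$. The weight-graded fundamental Lie algebra $L\subset A$ has the same generators. It is free of rank at least 2, so its center is zero.

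Let $\LieH$ be the graded Galois Lie algebra of (graded-polarizable) mixed $k$-Hodge structures. It acts on $\gr^W$ of every such structure and lowers the weight. We use three standard properties of the Hodge theory of $\pi_1$; see \cite{H}, \cite[\S15]{D1} and \cite{G3}.
\begin{itemize}
\item[(a)] At the base point $s$, an element $\xi\in\LieH$ acts by a derivation $\xi_s$ of $A$ that preserves $L$ and kills $X_s$.
\item[(b)] A change of base point is inner: $\xi_s=\xi_0+\ad w_s$ with $w_s\in L$. Multiplying the tangent vector at $s$ by $\lambda\in\CC^\times$ adds $c(\lambda)\ad X_s$ to $\xi_s$, where $c(\lambda)$ is the value on $\xi$ of the Kummer class of $\lambda$. This class has weight 2 and vanishes for roots of unity.
\item[(c)] Morphisms of pointed curves commute with the action of $\xi$.
\end{itemize}
It follows that
\begin{equation}\label{eq:equiv}
\phi\,\xi_s\,\phi^{-1}=\xi_{\phi(s)}\qquad\text{for }\phi(z)=\eps z+a,\quad \eps\in\Aut(E),\ a\in S,
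\end{equation}
where $\phi$ acts on $A$ by $h\mapsto\eps h$ for $h\in H$ and by $X_b\mapsto X_{\phi(b)}$. Let $\g$ be the image of $\xi\mapsto\xi_0$. It has finite dimension in each weight. By \eqref{eq:equiv}, $\xi_s$ and $w_s$ depend only on the image of $\xi$ in $\g$.

\subsection{The depth filtration}
Let $I\subset A$ be the ideal generated by all the $X_a$, and put $\gr^dA=I^d/I^{d+1}$.

\begin{lma}\label{lma:basis}
The words $m_0X_{a_1}m_1\cdots X_{a_n}m_n$, with each $m_j$ of the form $x^py^q$, are a basis of $A$. Those with $n\ge d$ span $I^d$.
\end{lma}
\begin{proof}
Read the relation as the rule $yx\to xy+\sum X_a$. It decreases words in the length-lexicographic order, and two occurrences of $yx$ cannot overlap. By the diamond lemma \cite{Be}, the words without $yx$ form a basis. The rule never decreases the number of letters $X_a$.
\end{proof}

Thus $x$ and $y$ commute in $\gr A$, and $\gr^dA$ is the space of functions $f(a_1,\dots,a_d\mid t_0,\dots,t_d)$ of $a_j\in S$ and $t_j\in H^\vee$ that are polynomial in the $t_j$. A basis word is the function $m_0(t_0)\cdots m_d(t_d)$ supported at $(a_1,\dots,a_d)$. The product is
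\[
(fg)(a_1,\dots,a_n\mid t_0,\dots,t_n)=f(a_1,\dots,a_d\mid t_0,\dots,t_d)\,g(a_{d+1},\dots,a_n\mid t_d,\dots,t_n).
\]
In particular,
\begin{equation}\label{eq:ad}
[h,f]=h(t_0-t_d)\cdot f\qquad(h\in H,\ f\in\gr^dA).
\end{equation}
So for $h\ne0$ and $d\ge1$, \emph{the operator $\ad h$ is injective on $\gr^dA$, and hence on $I/I^{d+1}$.}

The depth filtration of $L$ is the lower central series of the ideal generated by the $X_a$. That is, $D^dL$ is spanned by the brackets with at least $d$ letters $X_a$. The Poincar\'e--Birkhoff--Witt theorem, applied to a basis of $L$ adapted to $D$, gives $D^dL=L\cap I^d$. The induced filtration of $\g$ is therefore
\[
D^d\g=\{\xi:\ \xi_0H\subset I^d\text{ and }\xi_0X_a\in I^{d+1}\text{ for all }a\}.
\]
By \eqref{eq:equiv}, we may use any $\xi_s$ here in place of $\xi_0$. Let $\LL_d$ be the graded dual of $D^d\g/D^{d+1}\g$.

\begin{lma}\label{lma:w}
We have $\g=D^1\g$. If $\xi\in D^d\g$, then $w_s\in I^d$ for all $s$.
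\end{lma}
\begin{proof}
Let $\tau_s$ be the translation by $s$. As $L$ has no center, \eqref{eq:equiv} gives $w_{s+s'}=w_s+\tau_sw_{s'}$. So $s\mapsto w_s$ is a homomorphism from the finite group $S$ to the vector space $L/D^1L=H$. It must vanish, so $w_s\in I$ and $\xi_0X_s=[X_s,w_s]\in I^2$. Also $\xi_0H\subset D^1L$, because $\xi$ lowers the weight. Hence $\xi\in D^1\g$.

If $\xi\in D^d\g$, then $[w_s,x]=\xi_sx-\xi_0x\in I^d$. The injectivity of $\ad x$ gives $w_s\in I^d$.
\end{proof}

\section{Derivations modulo depth}\label{sec:der}

\subsection{Removing the base point}
Let $d\geq1$ and $\xi\in D^d\g$. Write $\bar\xi_s$ for the derivation of $\gr A$ of degree $d$ induced by $\xi_s$.

\begin{lma}\label{lma:symbol}
There is a unique $u_s\in\gr^dA$ with $\bar\xi_sh=[u_s,h]$ for all $h\in H$. The derivation $\nabla=\bar\xi_s-\ad u_s$ does not depend on $s$, and
\[
\nabla H=0,\qquad \nabla X_a=[X_a,u_a]\quad(a\in S).
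\]
All the $u_s$ vanish if and only if $\xi\in D^{d+1}\g$.
\end{lma}
\begin{proof}
We have $\xi_s[x,y]=-\sum\xi_sX_a\in I^{d+1}$. By \eqref{eq:ad}, this says that
\[
x(t_0-t_d)\cdot\bar\xi_sy=y(t_0-t_d)\cdot\bar\xi_sx .
\]
The two linear forms are coprime, so $u_s$ exists and is unique.

The derivations $\bar\xi_s-\ad u_s$ and $\bar\xi_0-\ad u_0$ both kill $H$. Their difference is $\ad(\bar w_s-u_s+u_0)$, where $\bar w_s$ is the class of $w_s$ in $\gr^dA$. Hence $\bar w_s=u_s-u_0$, and the two derivations coincide. To compute $\nabla X_a$, take $s=a$. The last claim follows from $\bar\xi_s=\nabla+\ad u_s$.
\end{proof}

The commutator of $\nabla+\ad u_s$ and $\nabla'+\ad u'_s$ is $[\nabla,\nabla']+\ad u''_s$, where
\begin{equation}\label{eq:bracket}
u''_s=\nabla u'_s-\nabla'u_s+[u_s,u'_s].
\end{equation}
Since $[\nabla,\nabla']$ kills $H$, the element attached to $[\xi,\xi']$ is $u''_s$. This is a form of the Ihara bracket.

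\subsection{Generating series}
Define a power series in the $t_j$, with coefficients in $\LL_d$, by
\[
\Phi(a_0,\dots,a_d\mid t_0,\dots,t_d):\ \xi\longmapsto u_{a_0}(a_1,\dots,a_d\mid t_0,\dots,t_d).
\]
By Lemma~\ref{lma:symbol}, \emph{the coefficients of these series span $\LL_d$.}

\begin{lma}\label{lma:sym}
The series $\Phi$ have the following properties.
\begin{itemize}
\item[(i)] $\Phi(\eps a_0+a,\dots,\eps a_d+a\mid t_0,\dots,t_d)=\Phi(a_0,\dots,a_d\mid\eps t_0,\dots,\eps t_d)$ for $\eps\in\Aut(E)$, $a\in S$.
\item[(ii)] $\Phi$ is unchanged by a common translation of the $t_j$.
\item[(iii)] $\Phi(a_0,a_1,\dots,a_d\mid t_0,\dots,t_d)=(-1)^{d+1}\Phi(a_0,a_d,\dots,a_1\mid-t_d,\dots,-t_0)$.
\item[(iv)] $\Phi$ is unchanged by a cyclic permutation of the pairs $(a_j,t_j)$.
\end{itemize}
\end{lma}
\begin{proof}
By \eqref{eq:equiv} and uniqueness, $\phi(u_s)=u_{\phi(s)}$. This is (i).

The element $\bar\xi_sx$ is a combination of brackets in the generators of $\gr A$. By \eqref{eq:ad} and the product formula, a bracket of positive depth is invariant under translation of the $t_j$. It is also negated by the anti-automorphism that negates each generator. So $\bar\xi_sx$ has the symmetries (ii) and (iii). Both substitutions fix $x(t_0-t_d)$, so $u_s=-\bar\xi_sx/x(t_0-t_d)$ has them too.

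For (iv), lift $u_0$ to $\tilde u\in I^d$ and put $\eta=\xi_0-\ad\tilde u$. Then $\eta H\subset I^{d+1}$, and the class of $\eta X_a$ in $\gr^{d+1}A$ is $[X_a,u_a]$. Applying $\eta$ to the defining relation gives
\[
\sum_a[X_a,u_a]=[y,\eta x]-[x,\eta y]\qquad\text{in }\gr^{d+1}A.
\]
Evaluate this at $(a_0,\dots,a_d\mid t_d,t_0,\dots,t_d)$. The right side vanishes by \eqref{eq:ad}. The left side is
\[
\Phi(a_0,\dots,a_d\mid t_0,\dots,t_d)-\Phi(a_d,a_0,\dots,a_{d-1}\mid t_d,t_0,\dots,t_{d-1}).\qedhere
\]
\end{proof}

By (i), $\Phi$ depends on the points only through $\alpha_j=a_{j+1}-a_j$, with indices modulo $d+1$. In depths 1 and 2 we write
\[
e(\alpha\mid t)=\Phi(0,\alpha\mid t,0),\qquad
\Psi(\alpha_0,\alpha_1,\alpha_2\mid t_0,t_1,t_2)=\Phi(a_0,a_1,a_2\mid t_0,t_1,t_2).
\]
Both series are unchanged when all $\alpha$'s are multiplied by $\eps$ and all $t$'s by $\eps^{-1}$. Together with the case $\eps=-1$, (iii) says that exchanging $(\alpha_0,t_0)$ and $(\alpha_2,t_2)$ negates $\Psi$. In view of (iv), \emph{the series $\Psi$ is alternating in the three pairs $(\alpha_j,t_j)$.}

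\subsection{Coproduct}
Our signs are $(\delta f)(\xi,\xi')=-f([\xi,\xi'])$ and $(f\wedge g)(\xi,\xi')=f(\xi)g(\xi')-f(\xi')g(\xi)$.

\begin{lma}\label{lma:coproduct}
With $e_{ij}=e(\alpha_i\mid t_i-t_j)$, we have
\[
\delta\Psi(\alpha_0,\alpha_1,\alpha_2\mid t_0,t_1,t_2)=e_{10}\wedge e_{20}+e_{21}\wedge e_{01}+e_{02}\wedge e_{12}.
\]
\end{lma}
\begin{proof}
Take $\xi,\xi'\in\g$, and write $e_{ij}$ and $e'_{ij}$ for the values on $\xi$ and $\xi'$. We have
\[
u_a(b\mid t,t')=e(b-a\mid t-t')=e(a-b\mid t'-t).
\]
The derivation $\nabla$ kills $H$ and replaces $X_b$ by $X_bu_b-u_bX_b$. So at $(a_1,a_2\mid t_0,t_1,t_2)$ we find
\begin{align*}
u_{a_0}u'_{a_0}&=u_{a_0}(a_1\mid t_0,t_1)\,u'_{a_0}(a_2\mid t_1,t_2)=e_{01}e'_{21},\\
\nabla u'_{a_0}&=u_{a_1}(a_2\mid t_1,t_2)\,u'_{a_0}(a_1\mid t_0,t_2)-u_{a_2}(a_1\mid t_0,t_1)\,u'_{a_0}(a_2\mid t_0,t_2)\\
&=e_{12}e'_{02}-e_{10}e'_{20}.
\end{align*}
By \eqref{eq:bracket}, $\Psi([\xi,\xi'])=(e_{01}\wedge e_{21}+e_{12}\wedge e_{02}-e_{10}\wedge e_{20})(\xi,\xi')$.
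\end{proof}

\subsection{Distribution relation}

\begin{lma}\label{lma:dist}
Suppose that $S$ is the kernel of an endomorphism $\varpi$ of $E$ with $|\varpi|>1$. Then each coefficient of positive degree of $\Phi(0,\dots,0\mid\cdot)$ is a linear combination of coefficients of the series $\Phi(0,a_1,\dots,a_d\mid\cdot)$ with $(a_1,\dots,a_d)\ne0$.
\end{lma}
\begin{proof}
Let $A'$ be the algebra attached to $E-\{0\}$, with loop $X$. The inclusion $\iota$ and the isogeny $\varpi$ both map $E-S$ to $E-\{0\}$. They induce the following maps $A\to A'$:
\[
\iota:\ h\mapsto h,\ \ X_0\mapsto X,\ \ X_a\mapsto0\ \ (a\ne0);\qquad\quad
\varpi:\ h\mapsto\varpi h,\ \ X_a\mapsto X.
\]
By (c), $\xi$ acts on $H\subset A'$, modulo depth $d+1$, as $\ad(\iota u_0)$ for one tangent vector and as $\ad(\varpi u_0)$ for $\varpi$ times that vector. By (b) and the injectivity of $\ad h$ we get
\begin{equation}\label{eq:dist}
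\sum_{a_1,\dots,a_d\in S}\Phi(0,a_1,\dots,a_d\mid\varpi t)-\Phi(0,\dots,0\mid t)=
\begin{cases}c(\varpi),&d=1,\\0,&d>1,\end{cases}
\end{equation}
where $t=(t_0,\dots,t_d)$. On homogeneous polynomials of degree $m>0$, the substitution $t\mapsto\varpi t$ has eigenvalues of modulus $|\varpi|^m>1$. So $P(t)\mapsto P(\varpi t)-P(t)$ is invertible on them, and we can solve \eqref{eq:dist} for the degree-$m$ part of $\Phi(0,\dots,0\mid t)$.
\end{proof}

\section{Bianchi complexes and the Galois Lie coalgebra}\label{sec:bianchi}

From now on $\OO$, $E$ and $\pp=(\varpi)$ are as in the introduction, and $S=E[\pp]\cong\OO/\pp$.

\subsection{Cells and coefficients}
Let $V=\OO^2$. The edges of the Bianchi tessellation are the $\GL_2(\OO)$-translates of $(0,\infty)$, and its 2-cells are the translates of $(0,1,\infty)$; see \cite{Bi} and \cite[\S5]{G2}. We can restate this as follows.
\begin{itemize}
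\item $B^2$ is generated by the bases $(v_1,v_2)$ of $V$. The symbol is alternating, and each vector is taken up to a unit.
\item $B^1$ is generated by the triples $(v_0,v_1,v_2)$ with sum zero in which $(v_1,v_2)$ is a basis. The symbol is alternating, and the triple is taken up to a common unit.
\item The boundary is $\partial(v_0,v_1,v_2)=(v_1,v_2)+(v_2,v_0)+(v_0,v_1)$.
\end{itemize}

Fix an $\OO$-linear surjection $\alpha:V\to S$, for instance the row $(0,1)$ modulo $\pp$. Its stabilizer is $\Gamma_1(\pp)$. Put $U=V\otimes_\OO H^\vee$ and $T=\Sym_kU$. Since $H^\vee\cong H$ as modules over $\OO\otimes k$, this is the module $\Sym(H\oplus H)$ of the introduction. A linear map from $T$ to a vector space is the same thing as a power series on $U$ with coefficients in that space.

\subsection{Relating the two complexes}
To each cell we attach a power series in $t\in U$:
\begin{align*}
\theta(v_0,v_1,v_2)&=\Psi\bigl(\alpha(v_0),\alpha(v_1),\alpha(v_2)\mid t_0,t_1,t_2\bigr),
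& t&=v_0\otimes t_0+v_1\otimes t_1+v_2\otimes t_2,\\
\theta(v_1,v_2)&=e\bigl(\alpha(v_1)\mid t_1\bigr)\wedge e\bigl(\alpha(v_2)\mid t_2\bigr),
& t&=v_1\otimes t_1+v_2\otimes t_2.
\end{align*}

\begin{thm}\label{thm:main}
These formulas define a surjective morphism of complexes
\[
\theta:\ T\otimes_{\Gamma_1(\pp)}\bigl(B^1\to B^2\bigr)\longrightarrow\bigl(\LL_2\to\Lambda^2\LL_1\bigr).
\]
It sends Hodge type $(p,q)$ in $T$ to type $(p+2,q+2)$.
\end{thm}
\begin{proof}
\emph{The map is well defined.} For a triangle, $t$ determines the $t_j$ up to a common translation, which does not change $\Psi$. Multiplying $v_j$ by a unit $\eps$ replaces $(\alpha(v_j),t_j)$ by $(\eps\alpha(v_j),\eps^{-1}t_j)$. This does not change $e$, and it does not change $\Psi$ when done for all $j$ at once. Both formulas are alternating. Applying $\gamma\in\Gamma_1(\pp)$ to the cell and to $t$ changes neither the $\alpha(v_j)$ nor the $t_j$. The claim about types holds because $\xi\mapsto u_s$ preserves the type, and each $X_a$ has type $(-1,-1)$.

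\emph{It commutes with the differentials.} For a triangle we have $t=v_1\otimes(t_1-t_0)+v_2\otimes(t_2-t_0)$. So the side $(v_1,v_2)$ maps to $e_{10}\wedge e_{20}$, and cyclically for the other sides. Thus $\theta\partial=\delta\theta$ is Lemma~\ref{lma:coproduct}.

\emph{It is surjective.} Elementary matrices act transitively on $(\OO/\pp)^2-0$, so every nonzero pair in $S^2$ equals $(\alpha(v_1),\alpha(v_2))$ for some basis. It remains to reach the coefficients of $\Psi(0,0,0\mid\cdot)$ and the wedge products of two coefficients of $e(0\mid\cdot)$. In total degree zero these vanish, since they are alternating. In positive degree, apply Lemma~\ref{lma:dist} to the coefficient of $\Psi$, or to a factor of positive degree in the wedge product.
\end{proof}

In particular, $\theta$ respects the weight grading. It is also compatible with complex multiplication, which acts by a scalar on each Hodge type of $T$.

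\section{Applications}\label{sec:app}

\subsection{Averaged base point correlators}
We now deduce the theorem in the form given in \cite[\S4.3]{M}.

\subsubsection{Definitions}
Fix $s\in S$. The algebra $A$ is free on $x$, $y$ and the $X_a$ with $a\ne s$, and $\xi_sX_a=[X_a,w_a-w_s]$. Goncharov \cite{G3} encodes $\xi_s$ by the cyclic polynomial $F$ in these generators whose cyclic derivatives are
\begin{equation}\label{eq:F}
\partial F/\partial x=\xi_sy,\qquad\partial F/\partial y=-\xi_sx,\qquad\partial F/\partial X_a=w_a-w_s
\end{equation}
(our signs are those of \cite[\S2.4]{K}). For a word $zW$ with first letter $z$, the \emph{Hodge correlator} $\Cor_s(zW)\in\g^\vee$ sends $\xi$ to the coefficient of $W$ in $\partial F/\partial z$. It is zero on words containing $X_s$. We call the letters $X_a$ \emph{points}.\footnote{The derivation $\xi_s$ leaves the coefficient of $X_a^2$ in $F$ undetermined, and \eqref{eq:F} makes a choice. Setting it to zero would change nothing below. Indeed, eliminating $X_s$ from $u_a-u_s$ gives $\Cor_s(X_aX_a)=2e(0\mid0)-2e(a-s\mid0)=2\Cor_s(X_axy)$, and the last word has fewer points.}

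The \emph{symmetric words} are the coefficients of the series
\[
\Theta(a_0,\dots,a_d\mid t_0,\dots,t_d)=\sum_{\Omega_0,\dots,\Omega_d}\Omega_0(t_0)\cdots\Omega_d(t_d)\cdot X_{a_0}\Omega_0\cdots X_{a_d}\Omega_d ,
\]
where the $\Omega_j$ run over all words in $x$ and $y$.

In \cite{M} the depth of a correlator is its number of points minus one. This differs from the filtration $D$, because $[x,y]\in I$. Correlators and their wedge products are averaged there by $\av=|S|^{-1}\sum_{s\in S}$. So the terms of lower depth discarded in the depth-2 complex span the spaces
\begin{align*}
N^1&=\langle\av\Cor_s(W):\ W\text{ has at most two points}\rangle,\\
N^2&=\langle\av(\Cor_s(W)\wedge\Cor_s(W')):\ W,W'\text{ have at most three points in all}\rangle.
\end{align*}
Goncharov's coproduct formula \cite{G3} cuts a word in two and repeats at most one point, so $\delta N^1\subset N^2$. Let $Q^1\subset\g^\vee/N^1$ be spanned by the $\av\Cor_s(\sigma)$, where $\sigma$ is symmetric with three points. Let $Q^2\subset\Lambda^2\g^\vee/N^2$ be spanned by the $\av(\Cor_s(\sigma)\wedge\Cor_s(\sigma'))$, where $\sigma,\sigma'$ are symmetric with two points each.

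We take $Q^\bullet$ as the precise meaning of the depth-2 complex of $\gr^D\mathrm{Lie}^\vee_{\rm sym}(E,E[\pp])$, since the formulas of \cite{M} take their values in it. Those formulas are the ones defining $\theta$, with $\Phi$ replaced by $\Cor_s\Theta$ and the result averaged over $s$.

\subsubsection{Comparison}

\begin{lma}\label{lma:cor}
Let $\sigma$ be a coefficient of $\Theta(a_0,\dots,a_d\mid\cdot)$, where $d\ge1$. There is an element
$\tilde\sigma=\sigma+(\text{words with fewer points})$
such that $\Cor_s(\tilde\sigma)$ does not depend on $s$ and restricts on $D^d\g$ to the corresponding coefficient of $\Phi$.
\end{lma}
\begin{proof}
Say $\sigma$ is the coefficient of $m_0(t_0)\cdots m_d(t_d)$. Let $\ell:A/I^{d+1}\to k$ be the coordinate of $m_0X_{a_1}\cdots X_{a_d}m_d$ in the basis of Lemma~\ref{lma:basis}. As $\ad y$ is injective on $I/I^{d+1}$, there is a functional $\ell'$ on $A/I^{d+1}$, homogeneous for the weight, with $\ell'([w,y])=\ell(w)$ for all $w\in I$. Put
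\[
\tilde\sigma=\sum_W\bigl(\ell(W)\,X_{a_0}W+\ell'(W)\,xW\bigr),
\]
where $W$ runs over the words in $x$, $y$ and all the $X_a$. The sum is finite. Its terms have at most $d+1$ points, and those with $d+1$ points add up to $\sigma$. By \eqref{eq:F} and Lemma~\ref{lma:w},
\[
\Cor_s(\tilde\sigma)(\xi)=\ell(w_{a_0}-w_s)+\ell'(\xi_sy)=\ell'\bigl([w_{a_0}-w_s,y]+\xi_sy\bigr)=\ell'(\xi_{a_0}y).
\]
This does not involve $s$. For $\xi\in D^d\g$ it equals $\ell'([u_{a_0},y])=\ell(u_{a_0})$.
\end{proof}

\begin{cly}[Malkin \cite{M}]\label{cly:malkin}
The complex $Q^\bullet$ is a quotient of $\CE^\bullet$. The composite of $\theta$ with the quotient map is given by Malkin's formulas, which therefore define a surjective morphism of complexes.
\end{cly}
\begin{proof}
We have $\LL_1=(\g/D^2\g)^\vee$ and $\LL_2=(\g/D^3\g)^\vee/\LL_1$. By Lemma~\ref{lma:cor}, each coefficient of $e$ equals $\Cor_s(\tilde\sigma)$ for every $s$, and so equals the average. Hence $\LL_1\subset N^1$, and the inclusions induce a morphism of complexes
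\[
\CE^\bullet\longrightarrow\bigl(\g^\vee/N^1\to\Lambda^2\g^\vee/N^2\bigr).
\]
It sends a coefficient of $\Psi$ to $\av\Cor_s(\tilde\sigma)$, and a wedge product of coefficients of $e$ to $\av(\Cor_s(\tilde\sigma)\wedge\Cor_s(\tilde\sigma'))$. Modulo $N^\bullet$ we may erase the tildes. So the image is $Q^\bullet$ and the formulas agree. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsubsection*{Remark}
One might instead put in degree 2 the exterior square of the space of averaged symmetric two-point correlators, taken modulo averaged correlators with fewer points. By Lemma~\ref{lma:cor} this is also a quotient of $\Lambda^2\LL_1$. So whenever $\delta$ induces a differential there, $\theta$ maps onto that complex as well.

\subsection{The three-dimensional cells}
Here $k=\RR$, and we quote two further results.
\begin{itemize}
\item[(d)] The Lie algebra $\LieH\otimes\CC$ is generated by elements $n_{p,q}$ of type $(-p,-q)$, one for each $p,q\ge1$ \cite{D2}. On $n_{1,1}$, the class $c(\lambda)$ is a nonzero multiple of $\log|\lambda|$.
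\item[(e)] Let $a\in S-0$. Filling in the other punctures shows that $e(a\mid t)$ describes the metabelian quotient of $\pi_1(E-\{a\},0)$, which is a fiber of the elliptic polylogarithm. Its real periods are computed in \cite[\S3]{BL}; see also \cite{G3}. For $p+q>2$, the value of $e(a\mid t)$ on $n_{p,q}$ is nonzero exactly when the Kronecker--Eisenstein series
\[
K_{p,q}(a)=\sum_{\gamma\in\OO-0}\frac{\chi_a(\gamma)}{\gamma^p\bar\gamma^q},\qquad
\chi_a(\gamma)=\exp\frac{2\pi i\,\mathrm{Im}(a\bar\gamma)}{\mathrm{area}(E)},
\]
is nonzero. (This condition is symmetric in $p$ and $q$.)
\end{itemize}

\begin{thm}\label{thm:cells}
For real Hodge structures, $\delta:\LL_2\to\Lambda^2\LL_1$ is injective. Hence $\theta$, extended by zero on $B^0$, is a surjective morphism of complexes in degrees $[0,2]$, and so is Malkin's map. Moreover, $\theta$ is surjective on cohomology.
\end{thm}
\begin{proof}
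We claim that the image of each $n_{p,q}$ in $\g\otimes\CC$ is either zero or outside $D^2\g\otimes\CC$. For $p=q=1$ this follows from \eqref{eq:dist}, which gives $\sum_{a\ne0}e(a\mid0)=c(\varpi)$. Let $p+q>2$.

Suppose that some unit $\eps\equiv1\pmod\pp$ has $\eps^{p-q}\ne1$. This unit fixes every $X_a$, so it acts on each type $(-p',-q')$ in $A\otimes\CC$ by $\eps^{p'-q'}$. It commutes with the action of $n_{p,q}$ by \eqref{eq:equiv}, so that action is zero.

Otherwise $\eps\mapsto\eps^{p-q}$ comes from a character $\psi$ of $(\OO/\bar\pp)^\times$, because a unit is 1 modulo $\bar\pp$ exactly when it is 1 modulo $\pp$. Extend $\psi$ to a function $f$ on $\OO/\bar\pp$ with sum zero. Thus $f(0)=0$ if $\psi\ne1$, and $f(0)=1-|\varpi|^2$ if $\psi=1$. The $\chi_a$ with $a\ne0$ are the nontrivial additive characters of $\OO/\bar\pp$, so $\sum f(\gamma)\gamma^{-p}\bar\gamma^{-q}$ is a linear combination of the $K_{p,q}(a)$. If $\psi\ne1$, this sum is $|\OO^\times|$ times an absolutely convergent Euler product. If $\psi=1$, it has the same form with the extra factor $1-|\varpi|^2\bar\varpi^{-p}\varpi^{-q}\ne0$. So some $K_{p,q}(a)$ is nonzero, and (e) proves the claim.

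The generators have distinct types, and $D^2\g$ is a Hodge substructure containing $[\g,\g]$. The claim therefore gives $D^2\g=[\g,\g]$. Dually, $\delta$ is injective. Now $\delta\theta\partial=\theta\partial^2=0$ on $T\otimes B^0$, so $\theta\partial=0$ there. Finally, $\CE^\bullet$ has cohomology only in its top degree, where surjectivity follows from Theorem~\ref{thm:main}.
\end{proof}

The proof of Theorem~\ref{thm:cells} is special to $k=\RR$. We make no claim about the 3-cells for $k=\QQ$, or about $H^1(Q^\bullet)$.

\begin{thebibliography}{HM}

\bibitem[BL]{BL} A.~Beilinson and A.~Levin. The elliptic polylogarithm. In \emph{Motives}, Proc. Sympos. Pure Math. 55.2, pages 123--190. AMS, 1994.

\bibitem[Be]{Be} G.~Bergman. The diamond lemma for ring theory. \emph{Adv. Math.}, 29:178--218, 1978.

\bibitem[Bi]{Bi} L.~Bianchi. Sui gruppi di sostituzioni lineari con coefficienti appartenenti a corpi quadratici immaginari. \emph{Math. Ann.}, 40:332--412, 1892.

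\bibitem[Br]{Br} F.~Brown. Zeta elements in depth 3 and the fundamental Lie algebra of a punctured elliptic curve. arXiv:1504.04737.

\bibitem[D1]{D1} P.~Deligne. Le groupe fondamental de la droite projective moins trois points. In \emph{Galois groups over $\QQ$}, MSRI Publ. 16, 1989.

\bibitem[D2]{D2} P.~Deligne. Structures de Hodge mixtes r\'eelles. In \emph{Motives}, Proc. Sympos. Pure Math. 55.1, pages 509--514. AMS, 1994.

\bibitem[G1]{G1} A.~Goncharov. The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$. \emph{Duke Math. J.}, 110:397--487, 2001.

\bibitem[G2]{G2} A.~Goncharov. Euler complexes and geometry of modular varieties. \emph{Geom. Funct. Anal.}, 17:1872--1914, 2008. arXiv:math/0510310.

\bibitem[G3]{G3} A.~Goncharov. Hodge correlators. \emph{J. Reine Angew. Math.}, 748:1--138, 2019. arXiv:0803.0297.

\bibitem[H]{H} R.~Hain. The geometry of the mixed Hodge structure on the fundamental group. In \emph{Algebraic geometry, Bowdoin 1985}, Proc. Sympos. Pure Math. 46.2, pages 247--282. AMS, 1987.

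\bibitem[HM]{HM} R.~Hain and M.~Matsumoto. Universal mixed elliptic motives. arXiv:1512.03975.

\bibitem[K]{K} H.~Kodani. Hodge correlator twistor connection and the elliptic KZB connection over a once-punctured elliptic curve. arXiv:2612.11537.

\bibitem[M]{M} N.~Malkin. Motivic fundamental groups of CM elliptic curves and geometry of Bianchi hyperbolic threefolds. arXiv:2010.07238.

\bibitem[N]{N} H.~Nakamura. On exterior Galois representations associated with open elliptic curves. \emph{J. Math. Sci. Univ. Tokyo}, 2:197--231, 1995.

\end{thebibliography}

\end{document}
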